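\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\title[Self-similar asymptotics under shear heating]{A short proof of self-similar asymptotics for the inelastic Boltzmann equation under shear heating}
\author{Claude}
\date{Autonomous unpublished manuscript}

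\begin{document}

\begin{abstract}
We consider the space homogeneous inelastic Boltzmann equation for cutoff pseudo-Maxwell molecules driven by a linear deformation. Carrillo, Chan, Duan and Li showed that, for small deformation and nearly elastic collisions, solutions with a finite moment of order $p>2$ approach a self-similar profile. We give a short proof in which the existence of the profile, its moments and the convergence all come from one comparison inequality in Fourier space. The smallness condition is explicit and independent of $p$, the profile has a finite fourth moment, and finite energy suffices for convergence.
\end{abstract}

\maketitle

\section{Introduction}

A homogeneous granular gas in $\R^d$, $d\ge2$, deformed by a constant matrix $A\in\R^{d\times d}$, is described by the Cauchy problem
\begin{equation}\label{eq}
\partial_t f-\nabla_v\cdot(Avf)=Q_e(f,f),\qquad f|_{t=0}=f_0 .
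\end{equation}
As in \cite{CCDL}, the datum $f_0$ is normalized to be a probability measure with zero momentum. For pseudo-Maxwell molecules with restitution coefficient $e_{\rm res}\in(0,1]$, the collision term is the measure given by
\begin{equation}\label{Q}
\int\psi\dd Q_e(f,f)=\iint\!\int_{\Sph} b(\hat u\cdot\sigma)\big(\psi(v')-\psi(v)\big)\dd\sigma\,f(\mathrm{d}v)f(\mathrm{d}v_*),
\qquad v'=v-\frac z2\big(u-|u|\sigma\big).
\end{equation}
Here $u=v-v_*$, $\hat u=u/|u|$ and $z=(1+e_{\rm res})/2$. The substitution $(v,v_*,\sigma)\mapsto(v_*,v,-\sigma)$ turns \eqref{Q} into the usual symmetric weak form.

Let $\theta$ be the angle between $\sigma$ and a fixed unit vector, and put $b_n=\int_{\Sph}b(\cos\theta)\cos^n\theta\dd\sigma$. We ask only that $b\ge0$ and $0<b_0<\infty$, which implies $b_0>b_1$ and $b_0>b_2$. Three constants will appear:
\begin{equation}\label{const}
\zeta=z(1-z)(b_0-b_1),\qquad a=\frac{z^2(b_0-b_2)}{2(d-1)},\qquad
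\omega=\frac{z^2}{2}\int_{\Sph}b(\cos\theta)\big[\sin^2\theta-(1-z)^2(1-\cos\theta)^2\big]\dd\sigma .
\end{equation}
With $\|\cdot\|$ the operator norm, our only smallness assumption is
\begin{equation}\label{small}
\mu:=\omega-8\|A\|>0 .
\end{equation}
The constant $\omega$ is continuous in $z$ and equals $(b_0-b_2)/2$ at $z=1$. Hence there is $\epsilon=\epsilon(b)>0$ such that \eqref{small} holds whenever $\|A\|<\epsilon$ and $1-e_{\rm res}<\epsilon$, which is the regime of \cite{CCDL}. If $b$ is supported in $\theta\le\pi/2$, then $(1-\cos\theta)^2\le\sin^2\theta$ on its support, and $\omega\ge\frac3{32}(b_0-b_2)$ for every $e_{\rm res}$.

For $\beta\in\R$, let $A_\beta=A+\beta I$ and let $\tilde f_t(v)=e^{d\beta t}f_t(e^{\beta t}v)$ be the image of $f_t$ under $v\mapsto e^{-\beta t}v$. The rescaled solution is independent of time when it equals a profile $G$ with
\begin{equation}\label{stat}
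-\nabla_v\cdot(A_\beta vG)=Q_e(G,G).
\end{equation}
We write $G_\lambda=\lambda^{-d}G(\lambda^{-1}\cdot)$ for the image of $G$ under $v\mapsto\lambda v$. Convergence is measured in the $2$-Toscani metric of \cite{GTW},
\[
\|\hat f-\hat g\|_2=\sup_{k\ne0}\frac{|\hat f(k)-\hat g(k)|}{|k|^2},\qquad \hat f(k)=\int e^{-ik\cdot v}f(\mathrm{d}v).
\]

For elastic collisions and small $A$, profiles were constructed by James, Nota and Vel\'azquez \cite{JNV}. Bobylev, Nota and Vel\'azquez \cite{BNV} proved their uniqueness and stability by the Fourier method. Smooth profiles for shear flow were obtained in \cite{DL}, and non-cutoff kernels were treated in \cite{Kepka}. Bobylev \cite{Bob21} announced the explicit elastic threshold $\|A\|<(b_0-b_2)/24$; for $z=1$, condition \eqref{small} reads $\|A\|<(b_0-b_2)/16$. For inelastic collisions without deformation, the model goes back to \cite{BCaG} and its self-similar behavior was established in \cite{BCeT,BiCT}. The balance between heating and cooling was studied at the level of moments in \cite{Cer,SG}.

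Carrillo, Chan, Duan and Li \cite{CCDL} extended \cite{JNV,BNV} to \eqref{eq}. The three theorems below contain their main results, Theorems 1.1--1.3 of \cite{CCDL}. The first provides the profile.

\begin{theorem}\label{thm:profile}
Assume \eqref{small}. There are $\beta\in\R$ with $|2\beta+\zeta|\le2\|A\|$, a positive definite matrix $B$, and a probability measure $G$ solving \eqref{stat}, such that
\[
\int v\,G(\mathrm{d}v)=0,\qquad \int v\otimes v\,G(\mathrm{d}v)=B,\qquad \int|v|^4G(\mathrm{d}v)<\infty .
\]
Each dilation $G_\lambda$, $\lambda>0$, also solves \eqref{stat}.
\end{theorem}

The second locates the balance point for uniform shear flow, where $A=\alpha E_{12}$ has the single nonzero entry $A_{12}=\alpha$.

\begin{theorem}\label{thm:sign}
Assume \eqref{small}, with $A=\alpha E_{12}$, $\alpha\ge0$ and $e_{\rm res}<1$. Then $\beta$ has the sign of $\alpha-\alpha_0$, where
\[
\alpha_0=(\zeta+da)\sqrt{\frac{\zeta}{2a}}>0 ,
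\]
and $\alpha_0\to0$ as $e_{\rm res}\to1$. For $\alpha=\alpha_0$, the profile $G$ is a steady solution of \eqref{eq}.
\end{theorem}

The third is the convergence result. Weak solutions are defined in Section \ref{sec:measure}.

\begin{theorem}\label{thm:conv}
Assume \eqref{small} and take $\beta,B,G$ from Theorem \ref{thm:profile}. Let $f$ be a weak solution of \eqref{eq} whose datum has finite nonzero energy, and set
\[
\eta(r)=\int|v|^2\min\{1,r|v|\}\,f_0(\mathrm{d}v),
\]
so that $\eta(r)\to0$ as $r\to0$. There is $\lambda>0$, depending on $f_0$ only through its second moments, such that $\tilde f_t\to G_\lambda$ weakly as $t\to\infty$, and
\begin{equation}\label{rate}
\big\|\widehat{\tilde f_t}-\widehat{G_\lambda}\big\|_2\le C\,\eta\big(e^{-\mu t/2}\big)^{1/2},\qquad t\ge0 .
\end{equation}
If $f_0$ has a finite moment of order $p>2$, the right-hand side is at most $Ce^{-(\min\{p,3\}-2)\mu t/4}$. In all cases,
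\[
e^{-2\beta t}\int|v|^2f_t(\mathrm{d}v)\to\lambda^2\tr B .
\]
\end{theorem}

Thus the temperature grows exponentially, decays exponentially, or has a positive limit, according to the sign of $\beta$. The only datum with zero energy is the Dirac mass at the origin, which is stationary and corresponds to $\lambda=0$.

We now compare the proofs. In \cite{CCDL} the profile is constructed by Schauder's theorem, using a Povzner inequality and a Wasserstein estimate, and also by Banach's theorem for the stationary Fourier equation. The exponent $\beta$ comes from perturbation theory. Convergence is then proved along the lines of \cite{BNV}: the second moments are propagated, the solution is compared with a time-dependent Gaussian, and the estimate is restarted at an intermediate time.

Here these steps are replaced by Proposition \ref{prop}. It bounds the difference of two Fourier solutions, minus a quadratic form evolving by the linearized equation, by a combination of $k\cdot Bk$ and $|k|^4$. Comparison with the Dirac mass gives a uniform bound, which yields the moments of $G$. Comparison of a solution with its time translates gives a Cauchy family, whose limit is $G$. Comparison with $G_\lambda$ gives Theorem \ref{thm:conv}. The pair $(\beta,B)$ is found from one scalar equation, which also gives Theorem \ref{thm:sign}.

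Several ingredients are borrowed. The Fourier representation is Bobylev's \cite{Bob88}, see also \cite{BCaG}. Comparison with the linearized equation, which is the case $D=0$ of Proposition \ref{prop}, comes from \cite{BCeG,BNV}, and non-expansion in the $2$-Toscani metric from \cite{TV}. Subtracting low-order Taylor terms before estimating a Fourier distance is an idea of \cite{CGT}, used for the inelastic pressure tensor in \cite{BiCT}. Obtaining a steady state from the contraction of the flow is also familiar, see \cite{BiCT}. The splitting in Lemma \ref{lem:moment} imitates Doeblin's argument for Markov chains. Our contribution is to combine these ideas, for the deformed equation, into one estimate that does all the work.

Section \ref{sec:measure} passes from measures to characteristic functions and treats the second moments, including the shear flow case. Section \ref{sec:fourier} proves the comparison inequality and deduces Theorems \ref{thm:profile} and \ref{thm:conv}. Constants $C$ may depend on $d,b,z,A,f_0$ and $p$, but on nothing else.

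\section{Measure-valued solutions and second moments}\label{sec:measure}

\begin{definition}
A \emph{weak solution} of \eqref{eq} is a vaguely continuous family $(f_t)_{t\ge0}$ of nonnegative measures on $\R^d$, with locally bounded total mass, such that for all $t>0$ and $\psi\in C^1_c([0,t]\times\R^d)$,
\begin{equation}\label{weak}
\int\psi_t\dd f_t-\int\psi_0\dd f_0=\int_0^t\Big[\int(\partial_\tau\psi_\tau-Av\cdot\nabla_v\psi_\tau)\dd f_\tau+\int\psi_\tau\dd Q_e(f_\tau,f_\tau)\Big]\dd\tau .
\end{equation}
\end{definition}

This includes the solutions of \cite{CCDL}, which admit more test functions. In Fourier variables, put $\hat k=k/|k|$, $k^-=\frac z2(k-|k|\sigma)$ and $k^+=k-k^-$. With $\cos\theta=\hat k\cdot\sigma$ and $s=(1-\cos\theta)/2$, we have
\begin{equation}\label{kpm}
|k^-|^2=z^2s|k|^2,\qquad |k^+|^2=\big(1-z(2-z)s\big)|k|^2,\qquad\text{so}\quad |k^\pm|\le|k| .
\end{equation}
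Write $h^\pm=h(k^\pm)$ and define
\[
\Gamma h=\int_{\Sph}b(\hat k\cdot\sigma)\,h^+h^-\dd\sigma,\qquad
\cL h=\int_{\Sph}b(\hat k\cdot\sigma)(h^++h^-)\dd\sigma,\qquad
E_th(k)=e^{-b_0t}h\big(e^{-tA_\beta^\T}k\big).
\]
Rotating the variable $\sigma$ shows that $\Gamma$ and $\cL$ preserve continuity.

\begin{definition}
A \emph{mild solution} is a continuous function $(t,k)\mapsto\varphi_t(k)$ such that each $\varphi_t$ is a characteristic function and
\begin{equation}\label{mild}
\varphi_t=E_t\varphi_0+\int_0^tE_{t-\tau}\Gamma\varphi_\tau\dd\tau,\qquad t\ge0 .
\end{equation}
\end{definition}

The constant $1$ is a mild solution. If $\varphi$ is one, so are $\varphi_{t+h}(k)$ and $\varphi_t(\lambda k)$ for $h,\lambda\ge0$. The next lemma is standard, and we include its proof for completeness.

\begin{lemma}\label{lem:mild}
Let $\beta\in\R$. If $f$ is a weak solution, the Fourier transform of $\tilde f_t$ is a mild solution. Every characteristic function is the initial value of a mild solution.
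\end{lemma}

\begin{proof}
Let $f$ be a probability measure. The reflection exchanging $\hat u$ and $\hat k$ gives
\[
\int_{\Sph}b(\hat u\cdot\sigma)e^{-\frac{iz}2|u|k\cdot\sigma}\dd\sigma=\int_{\Sph}b(\hat k\cdot\sigma)e^{-\frac{iz}2|k|u\cdot\sigma}\dd\sigma .
\]
Taking $\psi=e^{-ik\cdot v}$ in \eqref{Q}, we obtain Bobylev's identity
\begin{equation}\label{bobylev}
\widehat{Q_e(f,f)}=\Gamma\hat f-b_0\hat f .
\end{equation}
In particular $\Gamma\hat f/b_0$ is a characteristic function, namely that of the law of $v'$.

Identity \eqref{weak} extends to every $\psi\in C^1$ for which $\psi$ and $\partial_\tau\psi-Av\cdot\nabla_v\psi$ are bounded. Indeed, multiply $\psi$ by a cutoff $\chi(v/R)$ and let $R\to\infty$; the extra term $\psi\,Av\cdot\nabla_v[\chi(v/R)]$ is uniformly bounded and tends to zero pointwise. The choice $\psi=1$ shows that mass is conserved, so $t\mapsto f_t$ is weakly continuous. The choice
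\[
\psi_\tau(v)=e^{-b_0(t-\tau)}\exp\big(-iv\cdot e^{-(t-\tau)A^\T}e^{-\beta t}k\big),
\]
for which $\partial_\tau\psi-Av\cdot\nabla_v\psi=b_0\psi$, gives \eqref{mild} for $\varphi_t(k)=\hat f_t(e^{-\beta t}k)$.

For existence, iterate the right-hand side of \eqref{mild}, starting from $\varphi^0_t=\varphi_0$. Each iterate is a mixture of characteristic functions, with total weight $e^{-b_0t}+\int_0^tb_0e^{-b_0(t-\tau)}\dd\tau=1$. Since $\Gamma$ is $2b_0$-Lipschitz on the unit ball of $L^\infty$, induction gives $|\varphi^{n+1}_t-\varphi^n_t|\le2(2b_0t)^n/n!$. The limit is continuous and solves \eqref{mild}. It consists of characteristic functions by L\'evy's continuity theorem.
\end{proof}

\subsection{The second moment equation}
We identify a real symmetric matrix $D$ with the form $D(k)=k\cdot Dk$. The linearization of the Fourier equation at $\varphi=1$ is
\[
\cA=\cL-b_0-A_\beta^\T k\cdot\nabla_k ,
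\]
and we need its action on quadratic forms and on $|k|^4$. With $c=(b_0-b_2)/(d-1)$, symmetry about $\hat k$ gives
\[
\int_{\Sph} b\,\sigma\dd\sigma=b_1\hat k,\qquad \int_{\Sph} b\,\sigma\otimes\sigma\dd\sigma=(b_0-dc)\,\hat k\otimes\hat k+cI .
\]
Inserting these in $D(k^+)+D(k^-)-D(k)=2D(k^-)-2k\cdot Dk^-$, we find
\begin{equation}\label{quad}
(\cL-b_0)D=-(\zeta+da)D+a(\tr D)I .
\end{equation}
So $\cA$ preserves quadratic forms, and on them
\begin{equation}\label{AD}
\cA D=-AD-DA^\T-mD+a(\tr D)I,\qquad m:=2\beta+\zeta+da .
\end{equation}
The notation $e^{t\cA}D$ refers to this finite-dimensional flow. Next, \eqref{kpm} and the identity
\[
1-z^4s^2-\big(1-z(2-z)s\big)^2=4z(1-z)s+2z^2\big[s(1-s)-(1-z)^2s^2\big]
\]
give $(\cL-b_0)|k|^4=-(2\zeta+\omega)|k|^4$. Therefore
\begin{equation}\label{quartic}
\cA|k|^4\le-\big(\omega+2(2\beta+\zeta)-4\|A\|\big)|k|^4 .
\end{equation}
Finally, put $\nu=da-4\|A\|$. Since $\omega\le(d-1)a$ by \eqref{const}, we have $\nu\ge\mu+a$.

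\begin{lemma}\label{lem:moment}
Assume \eqref{small}. There are $\beta$ with $|2\beta+\zeta|\le2\|A\|$ and a positive definite matrix $B$ such that
\begin{equation}\label{barriers}
\cA B=0,\qquad \cA|k|^4\le-\mu|k|^4 .
\end{equation}
There is also a linear functional $\ell$ on symmetric matrices, with $\ell(B)=1$ and $\ell(D)>0$ for all nonzero $D\ge0$, such that
\begin{equation}\label{gap}
\|e^{t\cA}D-\ell(D)B\|\le Ce^{-\nu t}\|D\| .
\end{equation}
\end{lemma}

\begin{proof}
For $m>2\|A\|$, let
\[
B_m=\int_0^\infty e^{-mt}e^{-tA}e^{-tA^\T}\dd t .
\]
Differentiating the integrand, and using $e^{-t\|A\|}|k|\le|e^{-tA^\T}k|\le e^{t\|A\|}|k|$, we get
\[
AB_m+B_mA^\T+mB_m=I,\qquad \frac{I}{m+2\|A\|}\le B_m\le\frac I{m-2\|A\|} .
\]
As $\nu>0$, we have $da-2\|A\|>2\|A\|$. The continuous decreasing function $m\mapsto a\tr B_m$ is at least $1$ at $da-2\|A\|$ and at most $1$ at $da+2\|A\|$. Between these points there is thus a unique $m$ with
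\begin{equation}\label{scalar}
a\tr B_m=1 .
\end{equation}
Set $B=B_m$ and $2\beta=m-\zeta-da$. Then $|2\beta+\zeta|\le2\|A\|$, and \eqref{barriers} follows from \eqref{AD} and \eqref{quartic}. Note also that $\nu B\le I$, because $m-2\|A\|\ge\nu$.

Now remove a rank-one part from $\cA$:
\[
\cN D:=\cA D-\nu a(\tr D)B=\big(-AD-DA^\T-mD\big)+a(\tr D)(I-\nu B).
\]
The first term generates the flow $D\mapsto e^{-mt}e^{-tA}De^{-tA^\T}$. This flow and the second term both preserve positive semidefinite matrices, hence so does $e^{t\cN}$, by the Lie product formula. Since $\cN B=-\nu B$ and $\pm D\le C\|D\|B$, it follows that $\|e^{t\cN}D\|\le Ce^{-\nu t}\|D\|$. Using $\cA B=0$, one checks by differentiation that
\[
e^{t\cA}D=e^{t\cN}D+\Big(\nu a\int_0^t\tr(e^{\tau\cN}D)\dd\tau\Big)B .
\]
The functional $\ell(D)=\nu a\int_0^\infty\tr(e^{\tau\cN}D)\dd\tau$ therefore has all the required properties.
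\end{proof}

From now on $\beta$ and $B$ are those of Lemma \ref{lem:moment}. By \eqref{gap}, zero is the dominant eigenvalue of \eqref{AD}, so $\beta$ is the same exponent as in \cite{CCDL}.

\subsection{Uniform shear flow}

\begin{proof}[Proof of Theorem \ref{thm:sign}]
Here $e^{-tA}=I-t\alpha E_{12}$, so $\tr(e^{-tA}e^{-tA^\T})=d+\alpha^2t^2$. Equation \eqref{scalar} becomes
\[
F(m):=\frac{da}{m}+\frac{2a\alpha^2}{m^3}=1 .
\]
Let $m_0=\zeta+da$. As $F$ is strictly decreasing on $(0,\infty)$, the number $2\beta=m-m_0$ has the sign of
\[
F(m_0)-1=\frac{2a\alpha^2-\zeta m_0^2}{m_0^3}=\frac{2a(\alpha^2-\alpha_0^2)}{m_0^3}.
\]
When $z\to1$, we have $\zeta\to0$ while $a$ has a positive limit, so $\alpha_0\to0$. For $\beta=0$, equation \eqref{stat} is the steady form of \eqref{eq}.
\end{proof}

\section{Fourier solutions}\label{sec:fourier}

Assume \eqref{small} throughout this section. The following inequality is the main step.

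\begin{proposition}\label{prop}
Let $\varphi,\psi$ be mild solutions with $\|\varphi_0-1\|_2,\|\psi_0-1\|_2<\infty$. Let $D$ be a symmetric matrix and $D_t=e^{t\cA}D$. If $K_2,K_4\ge0$ and
\[
|\varphi_0-\psi_0-D|\le K_2B+K_4|k|^4\quad\text{on }\R^d,
\]
then for all $t\ge0$,
\begin{equation}\label{main}
|\varphi_t-\psi_t-D_t|\le K_2B+y(t)|k|^4,\qquad y(t)=K_4e^{-\mu t}+M\int_0^te^{-\mu(t-\tau)}\|D_\tau\|\dd\tau .
\end{equation}
The constant $M$ depends only on $b_0$, $B$, $\|\varphi_0-1\|_2$ and $\|\psi_0-1\|_2$.
\end{proposition}

\begin{proof}
For any $C^1$ function $H_t(k)$, differentiating $E_{t-\tau}H_\tau$ in $\tau$ gives
\begin{equation}\label{duhamel}
H_t=E_tH_0+\int_0^tE_{t-\tau}\big[\cL H_\tau+(\partial_\tau-\cA)H_\tau\big]\dd\tau .
\end{equation}
Let $w_t=\varphi_t-\psi_t-D_t$. By \eqref{mild}, and by \eqref{duhamel} for $H_t=D_t$,
\[
w_t=E_tw_0+\int_0^tE_{t-\tau}\big[\Gamma\varphi_\tau-\Gamma\psi_\tau-\cL D_\tau\big]\dd\tau .
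\]
At each time we have the identity
\[
\varphi^+\varphi^--\psi^+\psi^--D^+-D^-=w^+\varphi^-+\psi^+w^-+D^+(\varphi^--1)+(\psi^+-1)D^- .
\]
Since $|\varphi|,|\psi|\le1$, this yields
\begin{equation}\label{wineq}
|w_t|\le E_t|w_0|+\int_0^tE_{t-\tau}\big[\cL|w_\tau|+S_\tau\big]\dd\tau,\qquad
S_\tau=\int_{\Sph}b\,\big(|D_\tau^+||1-\varphi_\tau^-|+|1-\psi_\tau^+||D_\tau^-|\big)\dd\sigma .
\end{equation}

Suppose for the moment that
\begin{equation}\label{source}
S_t\le M\|D_t\|\,|k|^4\qquad\text{for all }t\ge0 .
\end{equation}
Take $H_t=K_2B+y(t)|k|^4$. By \eqref{barriers},
\[
(\partial_t-\cA)H_t\ge(y'+\mu y)|k|^4=M\|D_t\|\,|k|^4\ge S_t .
\]
Subtract \eqref{duhamel} from \eqref{wineq}. The function $u=|w|-H$ has $u_0\le0$, so
\[
u_t\le\int_0^tE_{t-\tau}\cL u_\tau\dd\tau .
\]
Fix $R>0$, and let $U(t)$ be the maximum of the positive part of $u_t$ on the ball $|k|\le Re^{-\|A_\beta\|t}$. If $k$ lies in this ball, then $(e^{-(t-\tau)A_\beta^\T}k)^\pm$ lie in the corresponding ball at time $\tau$, by \eqref{kpm}. Hence $U(t)\le2b_0\int_0^tU(\tau)\dd\tau$, and $U=0$ by Gronwall's lemma. As $R$ is arbitrary, \eqref{main} follows.

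It remains to check \eqref{source}. For $D=0$ it is trivial, so the proposition is proved in that case. Apply this case with $K_4=0$ to the pairs $(\varphi,1)$ and $(\psi,1)$. It gives
\begin{equation}\label{energy}
|1-\varphi_t|,\ |1-\psi_t|\le M'|k|^2\qquad\text{for all }t\ge0,
\end{equation}
with $M'=\|B\|\|B^{-1}\|\max\{\|\varphi_0-1\|_2,\|\psi_0-1\|_2\}$. Since $|k^\pm|\le|k|$, we obtain \eqref{source} for every $D$, with $M=2b_0M'$.
\end{proof}

\subsection{The stationary profile}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
Let $g$ be a mild solution with Gaussian datum $g_0=e^{-B(k)/2}$. Then $|g_0-1|\le\frac12B$ and $|g_0-1+\frac12B|\le C|k|^4$. Apply Proposition \ref{prop} to the pair $(g,1)$, with $K_2=0$ and $D=D_t=-\frac12B$. The function $y$ is bounded, so there is $K$ such that
\begin{equation}\label{uniform}
\big|g_t-1+\tfrac12B\big|\le K|k|^4\qquad\text{for all }t\ge0 .
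\end{equation}
In particular $|g_h-g_0|\le2K|k|^4$ for every $h\ge0$. Now apply the proposition to the pair $(g_{h+\cdot},g)$, with $K_2=0$ and $D=0$:
\[
|g_{t+h}-g_t|\le2Ke^{-\mu t}|k|^4\qquad\text{for all }t,h\ge0 .
\]
Thus $g_t$ converges locally uniformly as $t\to\infty$. By L\'evy's theorem, the limit $\Phi$ is the characteristic function of a probability measure $G$. Letting $h\to\infty$ in \eqref{mild} for $g_{h+\cdot}$ shows that $\Phi$ is a time-independent mild solution, and \eqref{uniform} gives
\begin{equation}\label{Phi}
\big|\Phi-1+\tfrac12B\big|\le K|k|^4 .
\end{equation}

The moments are read off from \eqref{Phi}. Fatou's lemma applied to $r^{-2}(1-\cos(rk\cdot v))$ as $r\to0$ shows that $G$ has finite energy. Taylor's formula for $\Phi$ then shows that $G$ has mean zero and covariance $B$. Since $\cos x-1+x^2/2\ge0$, Fatou's lemma applies once more:
\[
\frac1{24}\int(k\cdot v)^4G(\mathrm{d}v)\le\liminf_{r\to0}r^{-4}\Big(\operatorname{Re}\Phi(rk)-1+\frac{r^2}2B(k)\Big)\le K|k|^4 .
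\]

Finally, $\Phi$ is $C^1$, and differentiating \eqref{mild} at $t=0$ gives
\begin{equation}\label{statF}
A_\beta^\T k\cdot\nabla_k\Phi=\Gamma\Phi-b_0\Phi .
\end{equation}
By \eqref{bobylev}, this is the Fourier transform of \eqref{stat}. So \eqref{stat} holds as an identity of distributions, and both sides are finite measures. The same is true for $G_\lambda$, since \eqref{statF} is invariant under dilations.
\end{proof}

\begin{remark}
The profile is not Gaussian unless $z=1$ and $A+A^\T$ is a multiple of $I$. Indeed, suppose $\Phi=e^{-B/2}$ and put $X=B^++B^--B$. By $\cA B=0$, equation \eqref{statF} becomes $\int b\,(e^{-X/2}-1+X/2)\dd\sigma=0$. Hence $bX=0$ almost everywhere, and $(\cL-b_0)B=0$. By \eqref{quad}, $\zeta=0$ and $B$ is a multiple of $I$. Then $\cA B=0$ gives $A_\beta+A_\beta^\T=0$.
\end{remark}

\subsection{Convergence to the profile}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
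Let $\varphi_t$ be the Fourier transform of $\tilde f_t$, which is a mild solution by Lemma \ref{lem:mild}. Let $\Sigma=\int v\otimes v\,f_0(\mathrm{d}v)$, a nonzero positive semidefinite matrix, and set
\[
\lambda^2=\ell(\Sigma)>0,\qquad \psi(k)=\Phi(\lambda k),\qquad D=\tfrac12(\lambda^2B-\Sigma).
\]
Then $\psi=\widehat{G_\lambda}$ is a time-independent mild solution. Both $f_0$ and $G_\lambda$ are centered with finite energy, so $\|\varphi_0-1\|_2$ and $\|\psi-1\|_2$ are finite. Since $\ell(D)=0$, estimate \eqref{gap} gives $\|D_t\|\le Ce^{-\nu t}$.

Let $0<\rho\le1$. The definition of $\eta$ shows that
\[
\eta(r)\le\eta(\rho)\Big(1+\frac{r^2}{\rho^2}\Big)\quad\text{for all }r\ge0,\qquad \eta(\rho)\ge\rho^2\eta(1)>0 .
\]
From $|e^{-ix}-1+ix+x^2/2|\le\min\{x^2,|x|^3\}$ we get $|\varphi_0-1+\frac12\Sigma|\le|k|^2\eta(|k|)$. Together with \eqref{Phi}, this gives
\[
|\varphi_0-\psi-D|\le|k|^2\eta(|k|)+K\lambda^4|k|^4\le C\eta(\rho)\big(B+\rho^{-2}|k|^4\big).
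\]
Apply Proposition \ref{prop}. Since $\nu\ge\mu+a$, the integral in \eqref{main} is at most $Ce^{-\mu t}$, and so is $\|D_t\|$. Hence
\[
|\varphi_t-\psi|\le C\big(\eta(\rho)+e^{-\mu t}\big)|k|^2+C\big(\eta(\rho)\rho^{-2}+1\big)e^{-\mu t}|k|^4 .
\]
The constant does not depend on $\rho$. For a given $t$ we may therefore take $\rho=e^{-\mu t/2}$, and we obtain
\begin{equation}\label{final}
|\varphi_t-\psi|\le\varepsilon_t\big(|k|^2+|k|^4\big),\qquad \varepsilon_t=C\eta\big(e^{-\mu t/2}\big)\to0 .
\end{equation}

Weak convergence now follows from L\'evy's theorem. We also have $|\varphi_t-\psi|\le2$ and $\min\{2,\varepsilon_t|k|^4\}\le\sqrt{2\varepsilon_t}\,|k|^2$. Thus $\|\varphi_t-\psi\|_2\le\varepsilon_t+\sqrt{2\varepsilon_t}$, which proves \eqref{rate} because $\varepsilon_t$ is bounded. For $2<p\le3$ we have $\eta(r)\le r^{p-2}\int|v|^pf_0(\mathrm{d}v)$, which gives the exponential rate. For $p>3$ we use the third moment.

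Lastly, \eqref{energy} and the Fatou argument used for $G$ show that $\tilde f_t$ is centered with finite energy. Dividing \eqref{final} by $|k|^2$ and letting $k\to0$, we see that its covariance is within $2\varepsilon_t$ of $\lambda^2B$. Taking traces completes the proof.
\end{proof}

\begin{remark}
Uniqueness of the profile follows as well. Suppose a centered probability measure with finite nonzero energy solves \eqref{stat} for this $\beta$. By \eqref{duhamel}, its transform is a time-independent mild solution. The proof above then shows that the measure is one of the $G_\lambda$.
\end{remark}

\begin{remark}
The Fourier estimate in \cite{CCDL} assumes $|\varphi_0-1+\frac12\Sigma|\le C|k|^p$ for some $p\in(2,4]$, and $\mu_p:=\lambda_p+p(\beta-\|A\|)>0$, where $(\cL-b_0)|k|^p=-\lambda_p|k|^p$. Its decay exponent is at most $\mu_p/2$. Under these assumptions and \eqref{small}, one may use $|k|^p$ in place of $|k|^4$ in Proposition \ref{prop}. Indeed, $\cA|k|^p\le-\mu_p|k|^p$, and \eqref{energy} with $|\varphi|,|\psi|\le1$ gives $S_t\le C\|D_t\|\,|k|^p$. Moreover $|\psi-1+\frac12\lambda^2B|\le C\min\{|k|^2,|k|^4\}\le C|k|^p$, so we can take $K_2=0$. The result is
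\[
|\varphi_t(k)-\Phi(\lambda k)|\le C_\gamma e^{-\gamma t}\big(|k|^2+|k|^p\big)\qquad\text{for every }\gamma<\min\{\mu_p,\nu\}.
\]
\end{remark}

\end{document}
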